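\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Threshold law for the transition to chaos\\ under random resets of the velocity}\\[2\baselineskip]

\parbox{5in}{
Particles move in a one-dimensional confining potential, and at intervals $\tau$ their velocities are reset to $\alpha v+v^{ran}$, with the same Gaussian $v^{ran}$ for all of them. For every polynomial potential of degree $k\ge4$, convex or not, it is proved that the trajectories merge if $\tau<c(1-\alpha)\Theta^{1/k-1/2}$ and that the Lyapunov exponent is positive for all $\tau>C(1-\alpha)\Theta^{1/k-1/2}$. Here $\Theta$ is the effective temperature, and the constants are uniform in $0\le\alpha<1$ and in $\Theta$ bounded away from zero. At a fixed variance of $v^{ran}$ the threshold is of order $(1-\alpha)^{5/4}$ for both $V=x^4-x^2$ and $V=x^4$. This replaces the two different limiting laws proposed by B. Kaulakys and G. Vektaris (Phys. Rev. E {\bf 52}, 2091 (1995)). For long intervals the exponent per step is asymptotic to $\ln\tau$.}\\[1.5\baselineskip]
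\end{center}

PACS number(s): 05.40.-a, 05.45.-a

\bigskip

A common random drive can make a mechanical system forget its initial conditions. Fahy and Hamann [1] observed this for particles that move in a confining potential and, at regular intervals $\tau$, all receive the same new Maxwellian velocity. In their simulations the trajectories merged for short $\tau$ and remained chaotic for long $\tau$. They also calculated the rate of merging to first order in $\tau$. The same dynamics underlies the Hamiltonian Monte Carlo method.

Kaulakys and Vektaris [2] asked how the threshold $\tau_c$ changes when a fraction $\alpha$ of the old velocity is retained. They replaced the Lyapunov exponent by an average over the eigenvalues of the one-step tangent matrices. For $\alpha$ near 1 this gave $\tau_c\simeq1.44(1-\alpha)$ for the Duffing potential $x^4-x^2$ and $\tau_c\simeq(1-\alpha)^{2/3}$ for $x^4$, so that the limiting law appeared to depend on the shape of the well.

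Since then the exponent has been studied numerically [3], and sufficient conditions for merging have been proved for strongly convex potentials [4] and for the Duffing potential with added friction [5]. Positivity of the exponent is known in related models. These include strongly expanding maps with small noise [6], certain weakly damped stochastic differential equations [7], and one-dimensional oscillators under weak white noise [8,9]. The closest result is that of Baxendale [9]: for the Langevin equation in the single well $ax^2+bx^4$, $a,b>0$, at fixed temperature, the exponent is asymptotic to a positive multiple of the cube root of the friction as the friction vanishes. For the reset model itself we know of no proof of the chaotic phase, even at $\alpha=0$, and of no determination of the order of the threshold.

Here we prove that the transition occurs in every anharmonic polynomial well, and we locate it within a constant factor for all $\alpha$ at once. The result is Eq.~(28) below. It rests on three estimates of the true Lyapunov exponent: an upper bound for short intervals, a lower bound for $\alpha$ near 1 that is uniform in $\tau$, and an asymptotic formula for long intervals that is uniform down to $\alpha=0$. We also show that a negative exponent makes any two trajectories merge.

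Take unit mass and a polynomial $V$ of even degree $k\ge4$ with positive leading coefficient. Write $z=(x,v)$ and $H=v^2/2+V(x)$, and let $\Phi_t$ be the flow of Newton's equation. With a plus sign for the state just after a reset, the motion is
\[
z_n^+=(x_n,\ \alpha v_n+\sigma\xi_n),\qquad z_{n+1}=\Phi_\tau(z_n^+),\qquad \sigma^2=(1-\alpha^2)\Theta, \tag{1}
\]
where $0\le\alpha<1$ and the $\xi_n$ are independent standard Gaussian variables. Both the reset and the flight preserve the Gibbs distribution $\mu\propto e^{-H/\Theta}dx\,dv$. Unless stated otherwise $z_0$ has this distribution, and $\langle\cdot\rangle$ denotes the expectation.

Write $\Phi_\tau=(X,Y)$ and $M=D\Phi_\tau$. A tangent vector $u=(y,w)$ evolves by
\[
u_n^+=(y_n,\alpha w_n),\qquad u_{n+1}=M_nu_n^+,\qquad M_n=M(z_n^+). \tag{2}
\]
During a flight $\dot y=w$ and $\dot w=-V''y$, so $0\le\ln\|M_n\|\le\int(1+|V''|)\,dt$, which has a finite mean. If $u_N={\bf T}_Nu_0$, the largest Lyapunov exponent $\lambda$ is given by
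\[
\lambda\tau=\lim_{N\to\infty}N^{-1}\langle\ln\|{\bf T}_N\|\rangle. \tag{3}
\]
We call the motion chaotic if $\lambda>0$. We do not assume that $\lambda$ changes sign only once, and therefore define
\[
\tau_c^-=\inf\{\tau>0:\lambda\ge0\},\qquad \tau_c^+=\sup\{\tau>0:\lambda\le0\}. \tag{4}
\]

Measuring $x,v,t$ in the units $\Theta^{1/k},\Theta^{1/2},\Theta^{1/k-1/2}$ leaves $\lambda\tau$ unchanged, sets the temperature to 1, and replaces the potential by $V(\Theta^{1/k}x)/\Theta$. For a given $\Theta_0>0$, these potentials with $\Theta_0\le\Theta\le\infty$ form a compact family, which ends at the leading monomial of $V$. We work in these units, so that $\sigma^2=1-\alpha^2$. The positive constants $c,C$ may change from line to line and are uniform over the family.

We need some facts about the motion between resets. The closed orbits form finitely many one-parameter families, on each of which the frequency $\omega(E)$ is an analytic function of the energy. It is never constant, since at the upper end of a family it tends to zero (at a separatrix) or to infinity. Call an orbit twisting if $\omega'\ne0$. Outside a closed countable set of energies, all orbits are twisting. On a compact set of twisting orbits, with angle variable $\phi$, put $a=d\phi(u)/\omega'$ and $e=dH(u)=V'(x)y+vw$. Then
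\[
|u|\asymp|a|+|e|,\qquad u=a\,\frac{\omega'}{\omega}\,(v,-V'(x))+O(|e|), \tag{5}
\]
where $\asymp$ means that the ratio is bounded above and below. A flight acts as the shear
\[
(a,e)\mapsto(a+\tau e,\ e). \tag{6}
\]
The constants in (5) depend on the compact set and are stable under small changes of the potential. Rescaling with $E$ in place of $\Theta$ turns an orbit of high energy into the unit-energy orbit of a potential close to the monomial. Hence there is $E_1\ge1$ such that each level $H=E\ge E_1$ is a single twisting orbit, and
\[
\omega\asymp E^{1/2-1/k},\qquad E\omega'/\omega\to1/2-1/k\quad(E\to\infty). \tag{7}
\]

For fixed $x$, the analytic function $v\mapsto X(x,v)$ takes every real value, because both the final phase and the amplitude tend to infinity with $v$. Thus for any $z_0$ the position $x_1$, and then the states $z_1^+$ and $z_2$, have densities that are positive almost everywhere. The stationary process is therefore ergodic, and by the subadditive ergodic theorem (3) also holds almost surely without the average.

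We begin with short intervals. Here we adapt to resets the method of quadratic forms that Infante [10] used for oscillators with friction and random stiffness. Let $s$ be the time since the last reset, and put
\[
g=\frac{\tau}{1-\alpha}-s,\qquad q=V''(x(t)),\qquad \zeta_1=y+gw,\qquad\zeta_2=gw .
\]
At a reset $g$ jumps from $\alpha\tau/(1-\alpha)$ to $\tau/(1-\alpha)$, while $w$ is multiplied by $\alpha$. So $\zeta_1$ and $\zeta_2$ are continuous. Between resets $\dot\zeta_1=-gqy$ and $\dot\zeta_2=-gqy-\zeta_2/g$, with $y=\zeta_1-\zeta_2$. For $Q=\zeta_1^2+\zeta_2^2$ this gives
\[
\tfrac12\dot Q=-gq\,\zeta_1^2+(gq-1/g)\,\zeta_2^2\le(-gq+g^3q^2)\,Q, \tag{8}
\]
where we used $(g^2q-1)^2\ge0$. The inequality holds for all tangent vectors simultaneously, and at the resets $Q$ is comparable to $|u_n^+|^2$. The position has the Boltzmann distribution at every instant. Averaging $g$ and $g^3$ over one interval, we obtain
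\[
\lambda\le-\frac{(1+\alpha)\tau}{2(1-\alpha)}\left[\langle V''\rangle-\frac{(1+\alpha^2)\tau^2}{2(1-\alpha)^2}\langle (V'')^2\rangle\right]. \tag{9}
\]
This holds in the original units too. Integration by parts gives $\langle V''\rangle=\langle (V')^2\rangle/\Theta>0$, and at $\alpha=0$ the first term of (9) is the rate found in [1]. Consequently
\[
\tau_c^-\ge(1-\alpha)\left[\frac{2\langle V''\rangle}{(1+\alpha^2)\langle (V'')^2\rangle}\right]^{1/2}. \tag{10}
\]

A negative exponent concerns only neighboring trajectories. To treat distant ones we follow the usual scheme of local stability combined with controllability [11]. Fix parameters with $\lambda<0$, and choose $N$ with $\langle\ln\|{\bf T}_N\|\rangle<0$. Let $\ell_\rho$ be the supremum of $\ln\|{\bf T}_N\|$ over initial points within distance $\rho\le1$ of $z_0$, for the same noise. By conservation of energy during flights, $\ell_\rho$ is bounded above by a polynomial in $|z_0|,|\xi_0|,\dots,|\xi_{N-1}|$. Monotone convergence then gives $\langle\ell_\rho\rangle<0$ for some $\rho>0$.

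By ergodicity, the sums of $\ell_\rho$ over successive blocks of $N$ steps decrease at least linearly, and so have a finite upper bound $b_*\ge0$. The disc of radius $\rho\exp(-b_*)$ about $z_0$ therefore shrinks exponentially. The same polynomial bound shows that growth within the blocks is subexponential. Since the plane has a countable base of discs, some fixed open disc $D$ shrinks exponentially with positive probability.

Next we steer an arbitrary pair of particles into $D$ by a choice of the $\xi_n$. Let their difference before a reset be $(\Delta x,\Delta v)$, and give the first one a large starting velocity $U$. Its energy is $E\sim U^2/2$, and the difference of the energies is $U(\alpha\Delta v+o(1))$. Prescribe an end point $b$, either by $V'(b)=\gamma U$ with a constant $\gamma>0$, or as a fixed number, in which case we put $\gamma=0$. By continuity and (7), there are arbitrarily large $U$ such that, for an integer $j$,
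\[
\tau=\frac{2\pi j}{\omega(E)}+\int_x^b\frac{dx'}{\sqrt{2(E-V(x'))}} .
\]
The first particle then ends its flight at $b$, with velocity $U(1+o(1))$. Varying $x$ and $E$ in this formula shows that the second reaches $b$ earlier by the time $(\Delta x+\beta\Delta v+o(1))/U$, where $\beta=(1-2/k)\alpha\tau$. Together with conservation of the two energies, this gives the new differences
\[
\Delta x'=\Delta x+\beta\Delta v+o(1),\qquad \Delta v'=\alpha\Delta v-\gamma\Delta x'+o(1). \tag{11}
\]

If $\alpha>0$, take $\gamma=(1+\alpha)/\beta$. The linear map in (11) then has trace zero and determinant $\alpha$, so its square is $-\alpha I$. If $\alpha=0$, prescribe $V(b)=3E/4$ instead. The time lead is unchanged and the final speed is halved, so $\Delta x'=\Delta x/2+o(1)$, while the next reset erases $\Delta v'$. In either case, repetition makes the difference after a reset as small as we wish. One step with fixed $b$ and one more reset then place both particles in $\Phi_{-\tau}D$.

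By continuity in the initial points and the $\xi_n$, the probability $\psi(z,z')$ of exponential merging is bounded away from zero on compact sets. For any initial point the distributions of $z_n$ are tight, because $z_2$ has a density with respect to the invariant measure $\mu$. The pair therefore almost surely visits some compact set infinitely often. By L\'evy's zero-one law, $\psi(z_n,z_n')$ converges to the indicator of merging, and this limit must then be 1. Thus {\it whenever $\lambda<0$, any two identically driven trajectories merge exponentially with probability one.}

We turn to the chaotic side, first for $1/2\le\alpha<1$. We use a form of the entropy inequality that goes back to Furstenberg [12] (see also [7]). Let $u_0$ be a unit vector with an independent, uniformly distributed direction. Let $\vartheta_n$ be the angle of $u_n$ modulo $\pi$, and put
\[
Z_n=(x_n,v_n,\vartheta_n),\qquad \tilde Z_n=(x_n,v_n+\sigma'\xi_n,\vartheta_n),\qquad\sigma'=\sigma/\alpha .
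\]
Denote differential entropy by $S$. Then $G_n=S(\tilde Z_n)-S(Z_n)\ge0$ is the mutual information between $\xi_n$ and $\tilde Z_n$.

The map $\tilde Z_n\mapsto Z_{n+1}$ is a diffeomorphism. Its Jacobian is the product of $\alpha$, from the plane, and $\alpha|u_n|^2/|u_{n+1}|^2$, from the angle. Hence
\[
S(Z_{n+1})=S(Z_n)+G_n+2\ln\alpha-2\langle\ln(|u_{n+1}|/|u_n|)\rangle .
\]
All these entropies are finite: they are bounded above through second moments, and below by induction. Since $z_N$ has the distribution $\mu$, we have $S(Z_N)\le S(\mu)+\ln\pi=S(Z_0)$. Summation yields
\[
\lambda\tau\ge\ln\alpha+\limsup_{N\to\infty}\frac1{2N}\sum_{n<N}G_n. \tag{12}
\]

The information $G_n$ is appreciable if $u_n$ is nearly tangent to the energy level, since its direction then reveals the old velocity. Indeed, put $d_n=e_n/w_n=v_n+V'(x_n)y_n/w_n$. Then $d_n+\sigma'\xi_n$ is a function of $\tilde Z_n$. For $\delta\ge\sigma$ let $\chi={\rm erf}[(d_n+\sigma'\xi_n)/(\sqrt2\,\delta)]$. A Gaussian integration gives
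\[
h:=\langle\xi_n\chi\rangle=\sqrt{\frac2\pi}\,\frac{\sigma'}{\sqrt{\delta^2+\sigma'^2}}\left\langle\exp\frac{-d_n^2}{2(\delta^2+\sigma'^2)}\right\rangle .
\]
As $|\chi|\le1$, we have $\langle(\xi_n-h\chi)^2\rangle\le1-h^2$. A Gaussian maximizes entropy at a given second moment, so $G_n\ge S(\xi_n)-S(\xi_n-h\chi)\ge h^2/2$. Therefore
\[
\Pr\{|d_n|\le C\delta\}\ge c\quad\Longrightarrow\quad G_n\ge c'\sigma^2/\delta^2, \tag{13}
\]
where $c'>0$ depends only on $c$ and $C$.

We now show that the shear (6) produces this tangency. Consider the rings
\[
{\cal A}=\{E_1\le H\le E_1+3\},\qquad {\cal A}_0=\{E_1+1\le H\le E_1+2\}.
\]
For a small constant $\kappa\le1$, to be fixed below, put
\[
m=\lceil\kappa(\sigma\tau)^{-2/3}\rceil,\qquad\delta=6\kappa^{-3/2}\sigma\sqrt m,\qquad R=\delta^{-1}+(m-1)\tau. \tag{14}
\]
The power $2/3$ is the familiar scaling for a noisy shear [8,13]. These definitions give $m\tau\delta\ge6$ and, since $m(m-1)^2\le2(m-1)^3$, also $m\sigma^2R^2\le5\kappa^3$. Suppose first that $\delta\le\delta_0$, a small constant less than 1. Let ${\cal B}_n$ be the event that $z_n\in{\cal A}$ and $|e_n|\le\delta|a_n|$.

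Condition on a history with $z_n\in{\cal A}_0$ for which ${\cal B}_n$ fails. Normalize $u_n$ so that $e_n=1$, and hence $|a_n|<1/\delta$. Extend the coefficients of the forms $a,e$ from ${\cal A}$ to smooth functions of compact support. Since $1-\alpha\le\sigma^2$, Taylor's formula shows that a reset from a point of ${\cal A}$ changes each of $H,a,e$ by
\[
K\sigma\xi+O\bigl(\sigma^2(1+\xi^2)(1+|u|)\bigr),
\]
where $K=O(1+|u|)$ is determined before the reset. Follow the three sums of these jumps over the next $m$ resets, and stop as soon as one exceeds $1/2$ in modulus. Until then the particle stays in ${\cal A}$, $1/2\le e\le3/2$, and $|a|\le3R/2$ before each reset.

The terms $K\sigma\xi$ are martingale differences. Doob's inequality for them and Markov's inequality for the remainders bound the probability of stopping by $Cm\sigma^2R^2\le5C\kappa^3$. Fix $\kappa$ so that this is at most $1/2$. If we do not stop, then by (6)
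\[
a_{n+m}\ge\frac{m\tau}2-\frac1\delta-\frac12\ge\frac3{2\delta},
\]
and ${\cal B}_{n+m}$ occurs. We have shown that
\[
\Pr({\cal B}_n)+2\Pr({\cal B}_{n+m})\ge\mu({\cal A}_0). \tag{15}
\]
No averaging over the phase was used, so resonances between $\tau$ and the period play no role.

One of the two events in (15) has probability at least $\mu({\cal A}_0)/3$. Remove from it the event $|V'(x)|\le\rho$, with the constant $\rho>0$ chosen to make its probability at most $\mu({\cal A}_0)/6$. If $\delta_0$ is small enough, (5) gives $|w|\ge c|a|$ on the remainder, and so $|e/w|\le C\delta$. By (13), $G_n+G_{n+m}\ge c/m$ for every $n$, and (12) gives $\lambda\tau\ge c/m-C\sigma^2$.

If instead $\delta>\delta_0$, then $1/m\le C\sigma^2$, and the same bound follows from $\lambda\tau\ge\ln\alpha$. Thus {\it for all $1/2\le\alpha<1$ and all $\tau>0$,}
\[
\lambda\tau\ge c\min\bigl\{1,[(1-\alpha)\tau^2]^{1/3}\bigr\}-C(1-\alpha). \tag{16}
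\]
In particular, there is $\alpha_1<1$ such that $\lambda>0$ whenever $\alpha\ge\alpha_1$ and $\tau\ge C(1-\alpha)$.

It remains to treat $0\le\alpha\le\alpha_1$ and large $\tau$. In this part $\alpha_1$ can be any number less than 1, the constants may depend on it, and $\tau\ge2$. Inequality (12) is of no use as $\alpha\to0$. A typical flight stretches $u$ by a factor of order $\tau$, but a flight that ends with $y$ close to zero is followed by a very strong contraction. As in [6], we have to bound the cost of these rare losses. We do so by showing that conservation of area and energy prevents the relevant entries of $M$ from being flat near their zeros.

Given the past $(z_0,\xi_0,\dots,\xi_{n-1})$, the velocity $v_n^+$ has a density bounded by $C$. For any $x$ and any set ${\cal E}$ of energies, the velocities with $H\in{\cal E}$ occupy a length at most $C|{\cal E}|^{1/2}$. Hence
\[
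\Pr\{H(z_n^+)\in{\cal E}\mid{\rm past}\}\le C|{\cal E}|^{1/2}. \tag{17}
\]
For $L\ge2$ let ${\cal E}_L$ be the set of energies of the points with $|V'(x)|\le1/L$ and $|v|\le1/L$. The set $\{|V'|\le1/L\}$ consists of fewer than $k$ intervals in a bounded region, so ${\cal E}_L$ is covered by $k$ intervals of length $C/L$. Thus the set
\[
{\cal K}_L=\{H\le L,\ {\rm dist}(H,{\cal E}_L)\ge1/L\}
\]
has Gibbs measure at least $1-CL^{-1/2}$. On the orbits through an $L^{-C}$-neighborhood of it, $|\nabla H|\ge1/L$.

To estimate derivatives there we use the frame $F_1=(v,-V')$, $F_2=\nabla H/|\nabla H|^2$ of [8]. The commutator annihilates $H$, so $[F_2,F_1]=JF_1$, where $J$ is a polynomial divided by a power of $|\nabla H|^2$. For any smooth function $f$ it follows that
\begin{align*}
F_1(f\circ\Phi_t)&=(F_1f)\circ\Phi_t,\\
F_2(f\circ\Phi_t)&=(F_2f)\circ\Phi_t+\Bigl(\int_0^tJ\circ\Phi_s\,ds\Bigr)(F_1f)\circ\Phi_t .
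\end{align*}
Iterating these rules, we find on that neighborhood
\[
\|M\|\le\tau L^C,\qquad\|D^j\Phi_\tau\|\le(\tau L)^{C_j}. \tag{18}
\]
The first of these bounds gives
\[
\Pr\{\|M_n\|>t\tau\}\le Ct^{-c}\quad(t>0),\qquad\lambda\tau\le\langle\ln\|M_n\|\rangle\le\ln\tau+C. \tag{19}
\]

We also use the sublevel estimate [14]: if $|f^{(i)}|\ge\rho$ on an interval, with $i\ge1$, then $|f|\le\eta$ on a subset of length at most $C_i(\eta/\rho)^{1/i}$. Let $f$ be a polynomial of bounded degree and with bounded coefficients in finitely many derivatives of $X,Y$. For fixed $j\ge1$ and $0<\eta,\rho\le1$, evaluation at $z_n^+$ then gives
\[
\Pr\Bigl\{z_n^+\in{\cal K}_L,\ |f|\le\eta,\ \max_{0\le i\le j}\|D^if\|\ge\rho\Bigr\}\le(\tau L/\rho)^C\eta^{1/j}. \tag{20}
\]
For $\eta\ge\rho$ this is trivial. Otherwise, at each point in question some directional derivative of order $1\le i\le j$ has modulus at least $c\rho$. By (18) this persists, with half the constant, on a disc of radius $(\tau L/\rho)^{-C}$. We apply the sublevel estimate on the chords in that direction and cover the set by $(\tau L/\rho)^{C'}$ such discs. If the maximum in (20) is restricted to derivatives in $v$, the same proof on a line gives (20) conditionally on the past.

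The lower bounds on derivatives needed in (20) come from the two conservation laws
\[
X_xY_v-X_vY_x=1,\qquad V(x)+v^2/2=V(X)+Y^2/2. \tag{21}
\]
We say that an expression is $\equiv0$ modulo $f$ if it is a finite linear combination of $f$ and its derivatives, with coefficients that are polynomials in $x,v,X,Y$, the derivatives of $X,Y$, and the coefficients of $V$. These polynomials must not depend on $\tau$. Such congruences can be differentiated, and multiplied by polynomials of the same kind.

First work modulo $X_v$. The area law gives $X_xY_v\equiv1$. Its $v$-derivative gives $X_xY_{vv}\equiv0$, and hence $Y_{vv}\equiv0$. Differentiating the energy law twice in $v$, we get $v\equiv YY_v$ and $1\equiv Y_v^2$. The $x$-derivative of the second relation gives $Y_{xv}\equiv0$, and that of the first then gives $Y_x\equiv0$. Finally, $X_x\equiv X_xY_v^2\equiv Y_v$. Thus $M\equiv Y_vI$ with $Y_v^2\equiv1$. In terms of the Hilbert--Schmidt norm,
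\[
\|M-I\|_{HS}^2\,\|M+I\|_{HS}^2\equiv0\quad\text{modulo }X_v. \tag{22}
\]

Next work modulo the Wronskian $W=X_xX_{vv}-X_vX_{xv}$, on the set $X_v\ne0$, and allow powers of $1/X_v$ in the coefficients. The partial derivatives in the local coordinates $(x,X)$ are
\[
\partial_0=\partial_x-(X_x/X_v)\partial_v,\qquad\partial_1=X_v^{-1}\partial_v .
\]
They commute, and $\partial_0\partial_1v=W/X_v^3\equiv0$. The area law reads $\partial_0Y=-\partial_1v$, so $\partial_0^2Y\equiv0$. Applying $\partial_0^3$ to the energy law therefore gives
\[
V'''(x)+v\,\partial_0^3v+3\,\partial_0v\,\partial_0^2v\equiv0 .
\]
Applying $\partial_1$ to this gives $X_v^{-1}\partial_0^3v\equiv0$, so $\partial_0^3v\equiv0$. Further applications of $\partial_0$ now give, modulo $W$,
\[
V^{(4)}+3(\partial_0^2v)^2\equiv0\quad(k=4),\qquad V^{(k)}\equiv0\quad(k>4). \tag{23}
\]
In both cases the left side is at least the positive constant $V^{(k)}$.

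Let ${\cal I}_n$ be the event that $M_n$ is within $1/10$ of $I$ or $-I$ in operator norm. Start from $u_0=(1,0)$. Put $(\hat y,\hat w)=u_n^+/|u_n^+|$, which is determined by the past, and
\[
f=\hat yX_x+\hat wX_v,\qquad\tilde f=\hat yX_v-\hat wX_x .
\]
Then $y_{n+1}=f(z_n^+)|u_n^+|$ and $W=f\tilde f_v-\tilde ff_v$. On the event that $z_n^+\in{\cal K}_L$ and ${\cal I}_n$ fails, we use (18) and (20) three times, with $0<\eta_1,\eta_2,\eta\le1$.

\begin{itemize}
\item[(a)] By (22), $X_v$ or one of its derivatives of bounded order has modulus at least $(\tau L)^{-C}$. So $|X_v|\le\eta_1$ has probability at most $(\tau L)^C\eta_1^c$.
\item[(b)] Where $|X_v|>\eta_1$, by (23), $W$ or one of its derivatives of bounded order has modulus at least $(\tau L/\eta_1)^{-C}$. There $|W|\le\eta_2$ has probability at most $(\tau L/\eta_1)^C\eta_2^c$.
\item[(c)] Where $|W|>\eta_2$, we have $|f|+|f_v|\ge\eta_2(\tau L)^{-C}$. By the conditional form of (20), there $|f|\le\eta$ has probability at most $(\tau L/\eta_2)^C\eta$.
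\end{itemize}
Take $\eta_2=\eta^{c_2}$, $\eta_1=\eta^{c_1}$ and $L=2\eta^{-c_0}$, choosing $c_2,c_1,c_0>0$ small in this order. Adding the three bounds and the probability of $z_n^+\notin{\cal K}_L$, we obtain
\[
\Pr\{|y_{n+1}|\le\eta|u_n^+|,\ {\cal I}_n\text{ fails}\}\le\tau^C\eta^c. \tag{24}
\]
By induction this also shows that $u_n^+\ne0$ almost surely when $\alpha=0$, since $X_x\ne0$ on ${\cal I}_n$.

Now consider a typical step. Put $\hat e=V'(x_n)\hat y+v_n^+\hat w$ and let $0<\rho\le1/2$. If $|\hat w|\ge\rho$, the conditional probability of $|\hat e|\le\rho^2$ is at most $C\rho$. If $|\hat w|<\rho$, then $|\hat e|\le\rho^2$ forces $|V'(x_n)|\le2\rho(|v_n^+|+\rho)$, and the probability of this tends to zero with $\rho$. On a compact set of twisting orbits, whose measure can be taken arbitrarily close to 1, Eqs.~(5) and (6) give
\[
y_{n+1}/|u_n^+|=\tau\hat e\,(\omega'/\omega)\,v_{n+1}+O(1).
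\]
Here $v_{n+1}$ is standard Gaussian by stationarity. A finite cover of the family of potentials makes these estimates uniform. Thus
\[
\lim_{\eta\to0}\ \limsup_{\tau\to\infty}\ \sup\Pr\{|y_{n+1}|\le\eta\tau|u_n^+|\}=0, \tag{25}
\]
where the supremum is over $n$, $\alpha\le\alpha_1$ and the potentials.

The event ${\cal I}_n$ is rare even conditionally. By (6), $\|M\|\ge c\tau-C$ on each compact set of twisting orbits, and such sets exhaust the energies below $E_1$ up to an arbitrarily small length. For $E\ge E_1$, rescale to unit energy and put $\Omega=E^{1/2-1/k}\ge1$. The rescaled flight lasts $\Omega\tau$, so its matrix has norm at least $c\Omega\tau-C$. Undoing the scaling changes the norm by a factor of at most $\Omega$, so again $\|M\|\ge c\tau-C$. By (17), uniformly,
\[
\Pr({\cal I}_n\mid{\rm past})\le\epsilon_\tau,\qquad\epsilon_\tau\to0\quad(\tau\to\infty). \tag{26}
\]

We can now estimate the growth factor $r_n=|u_{n+1}^+|/|u_n^+|\ge|y_{n+1}|/|u_n^+|$. Write $\ln^\pm$ for the positive and negative parts of the logarithm. By (25), $\langle\ln^+r_n\rangle\ge(1-o(1))\ln\tau$ and $\Pr\{r_n<1\}\to0$. By (24), the restriction of $\ln^-r_n$ to the complement of ${\cal I}_n$ has root mean square at most $C\ln\tau$. By the Cauchy--Schwarz inequality its mean is $o(\ln\tau)$.

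To treat ${\cal I}_n$, call $u_n^+$ steep if $|\hat w|>|\hat y|$. Let $s_n$ be the probability of this, so that $s_0=0$. For $\alpha=0$ steep vectors do not occur. On ${\cal I}_n$ we always have $r_n\ge\alpha/2$. If moreover $u_n^+$ is not steep, then $|y_{n+1}|\ge0.6|u_n^+|$ and $|w_{n+1}|\le0.81|u_n^+|$. In that case $r_n\ge1/2$, and for $\alpha\le1/2$ the next vector is not steep either.

Outside ${\cal I}_n$, a steep $u_{n+1}^+$ requires $|y_{n+1}|\le\sqrt\alpha\,|u_n^+|$ or $\|M_n\|>1/\sqrt\alpha$. For $0<\alpha\le1/2$, Eqs.~(19), (24) and (26) therefore give
\[
s_{n+1}\le\tau^C\alpha^c+\epsilon_\tau s_n .
\]
For large $\tau$ it follows that $s_n\le\min\{1,2\tau^C\alpha^c\}$, which is also trivially true for $\alpha>1/2$. Hence $s_n\ln(2/\alpha)\le C\ln\tau$, and by (26) the contribution of ${\cal I}_n$ to $\langle\ln^-r_n\rangle$ is at most $\epsilon_\tau(\ln2+C\ln\tau)$. Summing $\langle\ln r_n\rangle$ over $n$ and using the upper bound (19), we conclude that {\it uniformly in $0\le\alpha\le\alpha_1$,}
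\[
\lambda\tau=(1+o(1))\ln\tau\qquad(\tau\to\infty). \tag{27}
\]
The case $\alpha=0$ proves the chaotic phase observed by Fahy and Hamann, for all the potentials considered here.

The three estimates together cover all values of $\alpha$. The ratio $\langle V''\rangle/\langle (V'')^2\rangle$ is continuous and positive on the compact family of potentials, so (10) gives $\tau_c^-\ge c(1-\alpha)$. Equation (16) gives $\tau_c^+\le C(1-\alpha)$ for $\alpha\ge\alpha_1$, and (27) gives the same for $\alpha\le\alpha_1$. In the original units we have the following result.

{\it Let $V$ be a polynomial of even degree $k\ge4$ with positive leading coefficient, and let $\Theta_0>0$. There are constants $0<c<C<\infty$, depending only on $V$ and $\Theta_0$, such that for all $0\le\alpha<1$ and $\Theta\ge\Theta_0$}
\[
c\,(1-\alpha)\,\Theta^{1/k-1/2}\le\tau_c^-\le\tau_c^+\le C\,(1-\alpha)\,\Theta^{1/k-1/2}. \tag{28}
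\]
{\it For every $\tau<\tau_c^-$ any two identically driven trajectories merge exponentially with probability one. For every $\tau>\tau_c^+$ the Lyapunov exponent is positive.}

In [2] the random velocity has unit variance, so $\Theta=1/(1-\alpha^2)$. Equation (28) then gives $\tau_c^\pm\asymp(1-\alpha)^{3/2-1/k}$. For both $V=x^4-x^2$ and $V=x^4$, therefore,
\[
\tau_c^\pm\asymp(1-\alpha)^{5/4},\qquad0\le\alpha<1. \tag{29}
\]
For $V=x^4$ one has $\langle V''\rangle=12\sqrt\Theta\,\Gamma(3/4)/\Gamma(1/4)$ and $\langle (V'')^2\rangle=36\Theta$, and the Duffing potential has the same asymptotics as $\Theta\to\infty$. In both cases (10) gives
\[
\liminf_{\alpha\to1}\frac{\tau_c^-}{(1-\alpha)^{5/4}}\ge2^{1/4}\left[\frac{\Gamma(3/4)}{3\Gamma(1/4)}\right]^{1/2}\approx0.399 .
\]

By (29), each formula of [2] exceeds the true threshold by an unbounded factor as $\alpha\to1$. The discrepancy is possible because the eigenvalues of noncommuting matrices do not determine the growth of their product. The formula for $x^4$ was proposed in [2] for $0.01\le1-\alpha\ll1$. Our constant $C$ is not explicit, so we make no claim about its numerical accuracy on that finite range.

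Some of the estimates extend beyond polynomials. Inequality (9) holds for any smooth confining potential with a normalizable Gibbs distribution and $\langle (V'')^2\rangle<\infty$. At a fixed temperature, (16) needs in addition only one ring of twisting orbits. Some anharmonicity is necessary, since for a harmonic well $\lambda\le0$ at all $\tau$ [2]. We have not proved that $\tau_c^-=\tau_c^+$, and the results are confined to one degree of freedom.

To summarize, the transition between merging and chaotic motion under random resets of the velocity occurs in every confining anharmonic polynomial potential, for complete as well as partial resets. Every change of sign of the Lyapunov exponent takes place where the damping rate $(1-\alpha)/\tau$ is comparable to the thermal frequency $\Theta^{1/2-1/k}$. At a fixed strength of the random velocity, the power with which the threshold vanishes is $3/2-1/k$. It depends on the degree of the potential and not on the number of its wells.

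\bigskip

\begin{enumerate}
\item S. Fahy and D. R. Hamann, Phys. Rev. Lett. {\bf 69}, 761 (1992).
\item B. Kaulakys and G. Vektaris, Phys. Rev. E {\bf 52}, 2091 (1995); arXiv:chao-dyn/9504009.
\item B. Kaulakys, F. Ivanauskas and T. Me\v skauskas, Int. J. Bifurcation Chaos {\bf 9}, 533 (1999).
\item Z. Chen and S. S. Vempala, Theory of Computing {\bf 18}, No. 9 (2022); N. Bou-Rabee, A. Eberle and R. Zimmer, Ann. Appl. Probab. {\bf 30}, 1209 (2020); N. Gouraud, P. Le Bris, A. Majka and P. Monmarch\'e, arXiv:2202.00977. The nonconvex results of the second paper use different random velocities for the two particles.
\item A. Ambrazevi\v cius, F. Ivanauskas and H. Pragarauskas, Nonlinear Anal. Model. Control {\bf 15}, 129 (2010).
\item A. Blumenthal, J. Xue and L.-S. Young, Ann. of Math. {\bf 185}, 285 (2017).
\item J. Bedrossian, A. Blumenthal and S. Punshon-Smith, Invent. Math. {\bf 227}, 429 (2022).
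\item P. H. Baxendale and L. Goukasian, Ann. Probab. {\bf 30}, 101 (2002).
\item P. H. Baxendale, {\it Instability of a nonlinear oscillator with small friction and small additive noise}, arXiv:2606.11389 (2026).
\item E. F. Infante, J. Appl. Mech. {\bf 35}, 7 (1968).
\item F. Flandoli, B. Gess and M. Scheutzow, Probab. Theory Relat. Fields {\bf 168}, 511 (2017); J. Newman, arXiv:1511.08831.
\item H. Furstenberg, Trans. Amer. Math. Soc. {\bf 108}, 377 (1963); F. Ledrappier, in {\it Lyapunov Exponents}, Lecture Notes in Mathematics 1186 (Springer, Berlin, 1986); P. H. Baxendale, Probab. Theory Relat. Fields {\bf 81}, 521 (1989).
\item M. A. Pinsky and V. Wihstutz, Stochastics {\bf 25}, 43 (1988).
\item A. Carbery, M. Christ and J. Wright, J. Amer. Math. Soc. {\bf 12}, 981 (1999).
\end{enumerate}

\end{document}
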